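\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,{\rm d}}

\title{Scattering and Rigidity for Incompressible\\ Elastic Waves with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known scattering theory of three dimensional nonlinear elastic waves concerns smooth solutions that are small in weighted Sobolev norms of high order. We study solutions with arbitrarily large data, for incompressible generalized neo-Hookean materials that do not soften. Our only smallness hypothesis is that the velocity and the displacement gradient eventually lie below a constant of the material. No bound on their derivatives is assumed, and entropy shocks are allowed. We prove that the part of such a global solution at frequencies below $t^{1-\varepsilon}$ converges in energy to a linear wave. Hence the solution scatters unless every Sobolev norm above the energy grows polynomially. For classical solutions we characterize those that remain bounded and scatter, show that their data form an open set, and prove that they are determined by their scattering data. The main tool is an almost conservation law for the conformal energy which loses no derivative.\\
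\emph{keywords}: Nonlinear elastic waves; incompressibility; large data; scattering; rigidity
\end{abstract}

\section{Introduction}
The displacement of a homogeneous hyperelastic body satisfies a quasilinear hyperbolic system. In three dimensions its small solutions are well understood. For compressible isotropic materials, John \cite{John84,John88} proved that they exist almost globally and may break down, while Agemi \cite{Agemi} and Sideris \cite{Sideris} proved that they are global under a null condition. For incompressible isotropic materials the null condition is automatic. Small data global existence is then due to Ebin \cite{Ebin} in the neo-Hookean case and to Sideris and Thomases \cite{ST05,ST07} in general. See also Lei and Wang \cite{LW}, and \cite{LSZ,Lei,Wang} for two dimensions. Zha \cite{Zha} proved that the Agemi--Sideris solutions scatter and that they vanish if their scattering data do. He conjectured that the scattering data determine the solution.

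Large smooth solutions can form singularities \cite{TZ}, so for large data the natural question is whether a solution which does exist globally must scatter. For defocusing energy-supercritical semilinear wave equations, Kenig and Merle \cite{KM} and Killip and Visan \cite{KV} proved scattering under an a priori bound on the critical Sobolev norm. For quasilinear wave equations, Alinhac \cite{Alinhac} proved the stability of large solutions which are assumed to decay. The difficulty in deriving decay is that the vector field method obtains it from commuted energies, and these can be propagated only when decay is already available. For genuinely nonlinear systems of two conservation laws in one dimension, Glimm and Lax \cite{GL} obtained decay from small oscillation alone. We know of no counterpart for elastodynamics in several dimensions.

In this paper we prove decay and scattering under a hypothesis of small oscillation, for a standard class of incompressible materials. The threshold is independent of the energy, of the weighted norms and of the regularity of the solution. For classical solutions we also prove the analogue of Zha's conjecture, with no restriction on the size of the data.

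We use the conformal multiplier of Morawetz \cite{Morawetz}, which Strauss \cite{Strauss} applied to large solutions of defocusing semilinear equations. Here it acts on the exact balance laws of energy and material momentum, so the equation is never differentiated. Three facts control the errors. The leading error from the stored energy has a favorable sign. Shocks travel at least as fast as linear waves, and therefore dissipate the weighted energy. Finally, the pressure is a singular integral of a null form, an observation due to Lei, Sideris and Zhou \cite{LSZ}, and incompressibility makes the factor that multiplies it a good derivative.

The rest of this section contains the notation, the equations and the main results. Section 2 collects linear estimates and the consequences of incompressibility. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4.

\subsection{Notation}
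The initial time is $t=1$. We write $\partial=(\partial_t,\nabla)$, $\Box=\partial_t^2-\Delta$, $r=|x|$, $\omega=x/r$, $\Omega=x\wedge\nabla$, and $\nabla_{\!T}=\nabla-\omega\partial_r$, so that $|\Omega f|=r|\nabla_{\!T}f|$. The norm of $L^q(\R^3)$ is $\|\cdot\|_q$, and ${\rm TV}$ is the total variation on $\R^3$. The divergence of a matrix is taken row by row. We let $R_i=\partial_i/\sqrt{-\Delta}$, and $\PP$ is the projection onto divergence-free fields. For $N\geq1$ set $P_N=\varphi(D/N)$, where $\varphi\in C_c^\infty(\R^3;[0,1])$ is radial and equals $1$ near the origin.

The good derivatives of a function $f$, and its conformal norm, are
\begin{equation}
\Gamma_0[f]=|f_t+\partial_rf|+|\nabla_{\!T}f|+\frac{|t-r|}{t+r}|\partial f|,\qquad
\N_0(f(t))=\|f\|_2+\|(t+r)\Gamma_0[f]\|_2 .
\end{equation}
A \emph{linear wave} is a divergence-free solution $\overline u$ of $\Box\overline u=0$ with data in $\dot H^1\times L^2$. Linear waves form a Hilbert space with norm $\|\overline u\|_E=\|\partial\overline u(t)\|_2$.

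\subsection{The equations of motion}
Let $y=x+u(t,x)$ be the deformation, and put
\[
H=\nabla u=(\partial_ju^i),\qquad F=I+H,\qquad A=\operatorname{cof}F,\qquad a=|F|^2-3 .
\]
Incompressibility means $\det F=1$, which implies $a\geq0$. A generalized neo-Hookean material has stored energy $\Phi(|F|^2)$, with $\Phi$ smooth on $[3,\infty)$. After normalizing the density and the shear modulus,
\begin{equation}
\Phi(3+a)=\tfrac12a+g(a),\qquad g(0)=g'(0)=0 .
\end{equation}
Throughout the paper we assume that
\begin{equation}\label{H}
g\text{ is convex, and }\ g(a)=\gamma a^ng_1(a)\ \text{ near }a=0,
\end{equation}
where $\gamma\geq0$, $n\geq2$ is an integer, $g_1$ is smooth and $g_1(0)=1$. Convexity says that the shear modulus $2\Phi'$ does not decrease with strain. The second condition follows from the first if $\Phi''(3)>0$ or if $\Phi$ is analytic at $3$. Examples are the neo-Hookean law $g=0$, the exponential law for soft tissue and, away from its locking limit, the Gent law for rubber.

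Extend $g$ smoothly to $\R$ and define, for all matrices $H$,
\[
G(H)=g\big(|F|^2-3-2(\det F-1)\big),\qquad S=DG(H).
\]
Then $G$ vanishes to fourth order at $H=0$. If $\det F=1$, then $G=g(a)$ and $S=2g'(a)(F-A)$. Since $\dv A=0$, a redefinition of the pressure $p$ brings the Euler--Lagrange equations to the form
\begin{equation}\label{eq}
u_{tt}=\dv P,\qquad P=H+S-pA,\qquad \det F=1 .
\end{equation}
The identity $\partial_t\det F=\dv(A^Tu_t)$ holds for Lipschitz maps, and gives
\begin{equation}\label{constraint}
\dv(A^Tu_t)=0 .
\end{equation}
Let $e=\frac12|\partial u|^2+G$ and $\ell=|u_t|^2-e$. The productions of energy and of material momentum are the distributions
\begin{equation}\label{mu}
\mu_0=\partial_te-\dv(P^Tu_t),\qquad \mu=\partial_t(H^Tu_t)-\dv(H^TP+\ell I).
\end{equation}
They vanish for smooth solutions. The physical energy density is $e+\dv u$, and by \eqref{constraint} its production is also $\mu_0$.

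A \emph{weak solution} is a distributional solution of \eqref{eq} such that
\begin{equation}\label{class}
\|\partial u(t)\|_\infty+\|u(t)\|_2+\|(1+r)\partial u(t)\|_2+\|p(t)\|_2\quad\text{is locally bounded in }t .
\end{equation}
We call it \emph{admissible} if $\mu_0$ and $\mu$ are Radon measures and
\begin{equation}\label{adm}
|\mu|\leq-\mu_0 .
\end{equation}
By Lemma \ref{Ladm}, this class contains the classical solutions, as well as the solutions of locally bounded variation which satisfy the usual entropy inequality $\mu_0\leq0$. For weak solutions, inequalities and limits in $t$ are understood outside a null set of times.

\subsection{Main results}
A global solution \emph{scatters} if $\|\partial u(t)-\partial\overline u(t)\|_2\to0$ as $t\to\infty$ for some linear wave $\overline u$. The initial data of $\overline u$ are its \emph{scattering data}. Set
\begin{equation}
\Gamma=\Gamma_0[u]+\sqrt{g(a)},\qquad \N(t)=\|u(t)\|_2+\|(t+r)\Gamma(t)\|_2 .
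\end{equation}

\begin{thm}\label{thm1}
Assume \eqref{H} and let $0<\varepsilon<1$. There is $\delta>0$, depending only on $\Phi$ and $\varepsilon$, such that every admissible solution on $[1,\infty)\times\R^3$ with
\begin{equation}\label{small}
\limsup_{t\to\infty}\|\partial u(t)\|_\infty<\delta
\end{equation}
has the following properties.
\begin{itemize}
\item[{\rm(i)}] $\N(t)=O(t^\varepsilon)$ as $t\to\infty$.
\item[{\rm(ii)}] There is a unique linear wave $\overline u$ such that
\begin{equation}\label{lowscat}
\big\|P_{t^{1-\varepsilon}}\partial u(t)-\partial\overline u(t)\big\|_2\longrightarrow0\quad\text{as }t\to\infty .
\end{equation}
\item[{\rm(iii)}] Either $u$ scatters to $\overline u$, or
\begin{equation}\label{cascade}
\liminf_{t\to\infty}\,t^{-(1-\varepsilon)s}\|\partial u(t)\|_{H^s}>0\quad\text{for every }s>0 .
\end{equation}
If $\Phi''(3)>0$ and $u$ does not scatter, then also $\liminf_{t\to\infty}t^{-2+2\varepsilon}\,{\rm TV}(\partial u(t))>0$.
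\end{itemize}
\end{thm}

Thus a bound on any one $H^s$ norm of $\partial u$ with $s>0$, along any sequence of times tending to infinity, implies scattering. The norms with $s<1/2$ and the total variation are compatible with shocks. For comparison, the total variation of a smooth compactly supported linear wave is $O(t)$.

For classical solutions we obtain more. Let $\mathcal D$ be the set of data $(u,u_t)|_{t=1}=(u_0,u_1)$ that satisfy $\det F=1$ and \eqref{constraint}, and for which
\[
\|u_0\|_{H^7}+\|u_1\|_{H^6}+\|r\nabla u_0\|_2+\|ru_1\|_2<\infty .
\]
We give $\mathcal D$ the topology of this norm, and write $M(t)=\|\partial u(t)\|_{H^6}$. The Hessian of $F\mapsto\Phi(|F|^2)$ is positive definite when $\det F=1$, so the standard local theory applies (see \cite{ES,Schochet}).

\begin{proposition}\label{local}
Data in $\mathcal D$ launch a unique maximal solution with $(u,u_t,p)\in C([1,T^*);H^7\times H^6\times H^6)$. If $T^*<\infty$, then $M$ is unbounded. On any compact subinterval of $[1,T^*)$, the solutions with nearby data exist and depend continuously on the data. The same holds backward in time.
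\end{proposition}

We call these solutions \emph{classical}. Let $\mathcal S\subset\mathcal D$ be the set of data whose solution is global, has $\sup_tM(t)<\infty$, and scatters.

\begin{thm}\label{thm2}
Assume \eqref{H}. There is $\delta_0>0$, depending only on $\Phi$, such that the following hold.
\begin{itemize}
\item[{\rm(i)}] The data of a global classical solution belong to $\mathcal S$ if and only if
\begin{equation}\label{crit}
\limsup_{t\to\infty}\|\partial u(t)\|_\infty<\delta_0\quad\text{and}\quad\liminf_{t\to\infty}t^{-1/6}M(t)<\infty .
\end{equation}
In that case $\N$ is bounded, and $\|\partial u(t)-\partial\overline u(t)\|_{H^s}\to0$ for all $s<6$.
\item[{\rm(ii)}] $\mathcal S$ is open in $\mathcal D$.
\item[{\rm(iii)}] Two solutions with data in $\mathcal S$ and the same scattering data coincide.
\end{itemize}
\end{thm}

\begin{rem}
The strain may be arbitrarily large during a finite time. The norm in \eqref{small} is invariant under the scaling $u\mapsto\lambda u(t/\lambda,x/\lambda)$ of \eqref{eq}, and it is not assumed to tend to zero. Localized breathers or solitary waves of amplitude below $\delta$ would satisfy \eqref{small}, and Theorem \ref{thm1} excludes them.
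\end{rem}

\begin{rem}
Global existence is a hypothesis in Theorem \ref{thm1} and Theorem \ref{thm2}(i). Proposition \ref{finite} gives a sufficient condition for it at a single time, and shows that $\mathcal S$ contains data of arbitrarily large energy. We do not construct global solutions with shocks, and we do not know whether scattering can fail under \eqref{small}. The proof uses that there is one linear speed. It does not cover the compressible system of \cite{Zha}.
\end{rem}

\section{Preliminaries}
We start with two linear lemmas, in which $t\geq1$ and $\N_0(f(t))<\infty$. The first is classical (see \cite[Section 6.3]{Hormander}).

\begin{Lemma}\label{Lconf}
The quantity
\[
K_0(f(t))=\int\Big(\tfrac12(t^2+r^2)|\partial f|^2+2tr\,\partial_rf\cdot f_t+2tf\cdot f_t-|f|^2\Big)\dd x
\]
is comparable to $\N_0(f(t))^2$, with absolute constants. It is constant in $t$ if $\Box f=0$.
\end{Lemma}
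\begin{proof}
Put $\phi=rf$. An integration by parts gives
\[
K_0=\frac14\iint\big((t+r)^2|\phi_t+\phi_r|^2+(t-r)^2|\phi_t-\phi_r|^2\big)\dd r\dd\omega+\frac12\int(t^2+r^2)|\nabla_{\!T}f|^2\dd x .
\]
Since $\phi_r/r=\partial_rf+f/r$, it suffices to bound $\|(t+r)f/r\|_2$ by both $CK_0^{1/2}$ and $C\N_0$. The identity $\int|\phi|^2\dd r=2\int(t-r)\phi\cdot\phi_r\dd r$ gives $\|f\|_2\lesssim K_0^{1/2}$. What remains is $t\|f/r\|_{L^2(r<t/2)}$. It is bounded by $CK_0^{1/2}$ by Hardy's inequality for $\phi$ on $(0,t/2)$, and by $C\N_0$ by Hardy's inequality in $\R^3$ with a cutoff. The conservation law is Morawetz's identity, that is, the computation in Section \ref{sconf} with $G=0$ and $p=0$.
\end{proof}

\begin{Lemma}\label{Ldecay}
Let $N\geq1$, $\eta>0$, and $k_N=N^3k(N\cdot)$ with $k$ a Schwartz function. Then
\begin{align}
\|k_N*\partial f(t)\|_\infty&\leq C_{k,\eta}N^{3/2}t^{-1}(Nt)^\eta\N_0(f(t)),\label{decay}\\
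\|\nabla_{\!T}P_N^2\PP f_t(t)\|_2&\leq CNt^{-1}\N_0(f(t)).\label{ang}
\end{align}
Moreover $\nabla P_N\PP$ has norm at most $CN$ on $L^q$ for $1\leq q\leq\infty$.
\end{Lemma}
\begin{proof}
The last claim holds because the kernel of $\nabla P_N\PP$ is $O(N^4(1+N|x|)^{-4})$. Choose a smooth radial $\chi$, equal to $0$ for $r\leq t/2$ and to $1$ for $r\geq3t/4$, with $|\nabla\chi|\lesssim1/t$. We have
\begin{align*}
\partial_jf&=\partial_j(\chi f)+\partial_j((1-\chi)f),\\
f_t&=-\partial_j(\chi\omega_jf)+\chi(f_t+\partial_rf)+\partial_j(\chi\omega_j)f+(1-\chi)f_t .
\end{align*}
Thus each component of $\partial f$ has the form $\dv U+V$, where
\begin{equation}\label{UV}
\operatorname{supp}U\subset\{r\geq t/2\},\qquad\|U\|_2+\|\Omega U\|_2+t\|V\|_2\lesssim\N_0 .
\end{equation}
The contribution of $V$ satisfies \eqref{decay} and \eqref{ang} by Bernstein's inequalities.

Let $L^2_rL^q$ be the $L^2({\rm d}r)$ norm of the $L^q$ norm on $\{|x|=r\}$, taken with surface measure. For $2\leq q<\infty$, the embedding $H^1(\mathbb S^2)\subset L^q(\mathbb S^2)$ and \eqref{UV} give $\|U\|_{L^2_rL^q}\lesssim t^{-1+2/q}\N_0$. Let $\kappa=(\nabla k_N)(x_0-\cdot)$ for any $x_0$. Then $\|\kappa\|_2\lesssim N^{5/2}$ and $\|\kappa\|_1\lesssim N$, and the integral of $|\kappa|$ over any sphere is at most $\|\nabla\kappa\|_1\lesssim N^2$. Hence $\|\kappa\|_{L^2_rL^1}\lesssim N^{3/2}$, and by interpolation $\|\kappa\|_{L^2_rL^{q'}}\lesssim N^{3/2+2/q}$. H\"older's inequality with $2/q\leq\eta$ proves \eqref{decay}.

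For \eqref{ang}, let $\mathcal M$ be a component of $P_N^2\PP\partial_j$. Its symbol and the rotational derivatives of its symbol are $O(N)$. So $\|\Omega\mathcal MU\|_2\lesssim N\N_0$, which gives the bound on $\{r\geq t/4\}$. The kernel of $\nabla\mathcal M$ is $O(|x|^{-5})$, uniformly in $N$. By the support condition, $\|\nabla\mathcal MU\|_{L^2(r<t/4)}\lesssim t^{-2}\|U\|_2$.
\end{proof}

Fix $\delta_*=\delta_*(\Phi)\in(0,1/2]$ so small that, when $|H|\leq\delta_*$ and $\det F=1$, the representation \eqref{H} holds with $g_1(a)\geq1/2$. Since $n\geq2$, in this range
\begin{equation}\label{gprop}
0\leq g'(a)\leq C\sqrt{g(a)},\qquad 2g(a)-ag'(a)\leq Cag(a).
\end{equation}
We write $H=h\otimes\omega+B$, where $h=\partial_ru$ and $B=\nabla_{\!T}u$.

\begin{Lemma}\label{Lalg}
If $\det F=1$ and $|\partial u|\leq\delta_*$, then
\begin{gather}
|A\omega-\omega|\lesssim|B|,\qquad|u_t\cdot A\omega|+|u_t\cdot\omega|\lesssim\Gamma,\label{a1}\\
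|\tr H|+|H:A|+\big|a-|h|^2\big|\lesssim|B||H|,\label{a2}\\
|A^Tu_t-u_t|+|S|\lesssim|\partial u|\Gamma,\label{a3}\\
|S|\lesssim\gamma|H|^{2n-1},\qquad\gamma|\partial u|^{2n}\lesssim\Gamma^2 .\label{a4}
\end{gather}
\end{Lemma}
\begin{proof}
Write $\omega=e_1\wedge e_2$ with $e_1,e_2$ orthonormal. Then $A\omega=(e_1+Be_1)\wedge(e_2+Be_2)=\omega+O(|B|)$. From $F^TA=I$ we get $(\omega+h)\cdot A\omega=1$, so $h\cdot A\omega=O(|B|)$. As $|u_t+h|\leq\Gamma$, this proves \eqref{a1}.

Let $\sigma_2(H)$ be the sum of the principal $2\times2$ minors of $H$. Minors of order two and three vanish at $h\otimes\omega$, so $|\sigma_2(H)|+|\det H|\lesssim|B||H|$. Now \eqref{a2} follows from
\[
\tr H=-\sigma_2(H)-\det H,\qquad H:A=\tr H+2\sigma_2(H)+3\det H,\qquad a=|H|^2+2\tr H .
\]
Next, $A^Tu_t-u_t=-F^{-1}\big((\omega\cdot u_t)h+Bu_t\big)$ and $|S|\lesssim g'(a)|H|$. Together with \eqref{a1}, \eqref{gprop} and $a\lesssim|H|^2$, these give \eqref{a3} and the first part of \eqref{a4}. Finally \eqref{a2} gives $|\partial u|^2\lesssim a+\Gamma^2$. Since $\Gamma$ is bounded, the second part follows.
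\end{proof}

\begin{Lemma}\label{Lp}
Let $u$ be a weak solution for which each $y(t,\cdot)$ is a bi-Lipschitz map onto $\R^3$. Then
\begin{equation}\label{pformula}
p\circ y^{-1}=R_iR_j(Z_{ij}\circ y^{-1}),\qquad Z=u_t\otimes u_t-HH^T-SF^T .
\end{equation}
This applies in particular if $|\partial u|\leq\delta_*$, and in that case
\begin{equation}\label{pest}
\|(t+r)p(t)\|_2\leq C\|\partial u(t)\|_\infty\N(t).
\end{equation}
\end{Lemma}
\begin{proof}
Let $\zeta(t,y)$ be a scalar test function. We test \eqref{eq} with the compactly supported Lipschitz field $(\nabla\zeta)(t,y(t,x))$. Since $PF^T=H+HH^T+SF^T-pI$,
\[
\iint\big(u_t\cdot\nabla\zeta_t-H:\nabla^2\zeta+(Z+pI):\nabla^2\zeta\big)\dd x\dd t=0,
\]
with the derivatives of $\zeta$ evaluated at $(t,y)$. We have
\[
u_t\cdot\nabla\zeta_t=\partial_t[\zeta_t(t,y)]-\zeta_{tt},\qquad H:\nabla^2\zeta=\partial_{x_j}[(\partial_j\zeta)(t,y)]-\Delta\zeta .
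\]
Both expressions integrate to zero, because $y$ preserves volume. Hence $-\Delta(p\circ y^{-1})=\partial_i\partial_j(Z_{ij}\circ y^{-1})$. As $p$ and $Z$ are in $L^2$, \eqref{pformula} follows.

The operators $R_iR_j$ are bounded on $L^2(|y-y_0|^2{\rm d}y)$, uniformly in $y_0$. Indeed, the gradient of their symbol is $O(|\xi|^{-1})$, and Hardy's inequality applies in $\xi\in\R^3$. If $|H|\leq1/2$, then $|y(t,x)-y(t,0)|$ is comparable to $r$. Thus $\|(t+r)p\|_2\lesssim\|(t+r)Z\|_2$. Finally $HH^T=h\otimes h+BB^T$ and \eqref{a3} give $|Z|\lesssim|\partial u|\Gamma$.
\end{proof}

\begin{Lemma}\label{Ladm}
{\rm(i)} Classical solutions are admissible. For each $t<T^*$, the value of $\N(t)$ is bounded uniformly over a neighborhood of the data in $\mathcal D$.

{\rm(ii)} A weak solution with $\partial u,p\in BV_{\rm loc}\cap L^\infty_{\rm loc}$ in space-time and $\mu_0\leq0$ is admissible.
\end{Lemma}
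\begin{proof}
(i) Multiplying \eqref{eq} by $u_t$ and by $\partial_ku$, and using $A:\partial H=0$, we get $\mu_0=0$ and $\mu=0$. For $\rho=\min(1+r,R)$ it follows that
\[
\frac{\rm d}{{\rm d}t}\int\rho^2e\dd x\leq2\|\rho u_t\|_2\|P\|_2 .
\]
Since $e\geq\frac12|\partial u|^2$, this bounds $\int\rho^2e\dd x$ in terms of the data and of $\sup\|P\|_2$, independently of $R$. Both claims now follow from Proposition \ref{local}.

(ii) By the chain rule in $BV$ \cite[Theorem 3.96]{AFP}, the diffuse parts of derivatives obey the usual rules of calculus. The computation in (i) thus shows that $\mu_0$ and $\mu$ are carried by the jump set of $(\partial u,p)$. Let $(\nu_0,\nu)$ be its unit normal. The jumps are $[u_t]=\nu_0c$ and $[H]=c\otimes\nu$ for some $c\in\R^3$, and by \eqref{eq} the vector $\tau=\nu_0u_t-P\nu$ has no jump. From \eqref{mu}, the density of $(\mu_0,\mu)$ on the jump set is
\[
\big([u_t\cdot\tau]-\nu_0[\ell],\ [H^T\tau]-\nu[\ell]\big)=(c\cdot\tau-[\ell])\,(\nu_0,\nu).
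\]
(Up to normalization, the scalar factor is the driving traction of \cite{AK}.) This vanishes if $c=0$. So it suffices to prove $|\nu|\leq|\nu_0|$ when $c\neq0$.

On the segment $F_s=F^-+s\,c\otimes\nu$, $0\leq s\leq1$, the determinant is affine and hence equal to $1$. Therefore $c\cdot A^\pm\nu=0$. Moreover $G=g(|F_s|^2-3)$ is convex in $s$, because $g$ is convex and nondecreasing on $[0,\infty)$. So $c\cdot[S]\nu\geq0$, and $\nu_0^2|c|^2=c\cdot[P]\nu\geq|c|^2|\nu|^2$.
\end{proof}

\section{Proof of Theorem \ref{thm1}: scattering}
The proof rests on two propositions. The first is the central estimate of the paper.

\begin{proposition}\label{Pconf}
There is $C_0=C_0(\Phi)$ with the following property. If $u$ is admissible and $|\partial u|\leq\delta_*$ on a time interval $J\subset[1,\infty)$, then for $s<t$ in $J$,
\begin{equation}\label{confest}
\N(t)\leq C_0\,\N(s)\exp\Big(C_0\int_s^t\|\partial u(\tau)\|_\infty\frac{{\rm d}\tau}{\tau}\Big).
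\end{equation}
\end{proposition}

Let $w=\PP u$, and let $w^T$ be the linear wave with the same Cauchy data as $w$ at time $T$.

\begin{proposition}\label{Plow}
Let $u$ be a global admissible solution with $|\partial u|\leq\delta_*$ for large $t$ and $\N(t)=O(t^\eta)$, where $0<\eta<1/3$. Then, as $t\to\infty$, $\|\partial(u-w)(t)\|_2\to0$ and $w^t$ converges weakly to a linear wave $\overline u$. Moreover, for large $t$ and all $N\geq1$,
\begin{equation}\label{flux}
\big|\|P_Nw^t\|_E^2-\|P_N\overline u\|_E^2\big|\leq CNt^{-1+2\eta},
\end{equation}
where $C$ depends on $u$ but not on $N$ or $t$.
\end{proposition}

We first deduce Theorem \ref{thm1}. Take $\eta=\varepsilon/4$ and $\delta=\min(\delta_*,\eta/C_0)$. Proposition \ref{Pconf} gives $\N(t)=O(t^\eta)$, which proves (i).

Put $N(t)=t^{1-\varepsilon}$. By Proposition \ref{Plow}, $P_{N(t)}w^t$ tends weakly to $\overline u$, and by \eqref{flux} its norm tends to $\|\overline u\|_E$. So the convergence is strong. Since $\|\partial(u-w)\|_2\to0$, we obtain \eqref{lowscat}. Uniqueness follows from the conservation of the linear energy. This proves (ii).

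Since $\mu_0\leq0$, the energy $\int e\dd x$ is nonincreasing. Also $\int g(a)\dd x\leq t^{-2}\N^2\to0$. Therefore $\|\partial u(t)\|_2$ has a limit. By (ii), $\langle\partial u(t),\partial\overline u(t)\rangle\to\|\overline u\|_E^2$. Hence the limit
\[
d=\lim_{t\to\infty}\|\partial u(t)-\partial\overline u(t)\|_2=\lim_{t\to\infty}\|(1-P_{N(t)})\partial u(t)\|_2
\]
exists. If $d=0$, then $u$ scatters. If $d>0$, then \eqref{cascade} follows from $\|(1-P_N)f\|_2\leq C_sN^{-s}\|f\|_{H^s}$. If $\Phi''(3)>0$, then $n=2$ and $\gamma>0$, so \eqref{a4} gives $\|\partial u\|_4^2\lesssim\N/t$. By H\"older's inequality,
\[
\|(1-P_N)\partial u\|_2^3\leq\|(1-P_N)\partial u\|_1\|(1-P_N)\partial u\|_4^2\lesssim N^{-1}t^{-1+\eta}\,{\rm TV}(\partial u).
\]
Taking $N=N(t)$ completes the proof of (iii).

\subsection{Proof of Proposition \ref{Pconf}}\label{sconf}
Define
\[
K(t)=K_0(u(t))+\int(t^2+r^2)G\dd x=\int\big((t^2+r^2)e+2tx\cdot H^Tu_t+2tu\cdot u_t-|u|^2\big)\dd x .
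\]
By Lemma \ref{Lconf}, $K$ is comparable to $\N^2$. It is locally bounded by \eqref{class}. Since $t^2+r^2\geq|2tx|$, condition \eqref{adm} gives
\[
(t^2+r^2)\mu_0+2tx\cdot\mu\leq0 .
\]
We test this inequality with $\zeta(t)\varphi(x/R)$, where $\zeta\geq0$, and we test \eqref{eq} with $2tu\,\zeta(t)\varphi(x/R)$. The terms containing $\nabla\varphi$ are bounded by
\[
C_\zeta\int_{\operatorname{supp}\zeta}\int_{r\geq cR}\big((1+r)|\partial u|+|u|\big)\big(|\partial u|+|p|\big)\dd x\dd t,
\]
which tends to zero as $R\to\infty$. We obtain, as distributions in $t$,
\begin{align*}
\frac{\rm d}{{\rm d}t}\int\big((t^2+r^2)e+2tx\cdot H^Tu_t\big)\dd x&\leq\int\big(2t(e-H:P-3\ell)-2u_t\cdot(P-H)x\big)\dd x,\\
\frac{\rm d}{{\rm d}t}\int\big(2tu\cdot u_t-|u|^2\big)\dd x&=\int2t\big(|u_t|^2-H:P\big)\dd x .
\end{align*}
Now $e-3\ell=-|u_t|^2+2|H|^2+4G$, so the terms of the linear equation cancel in the sum. This leaves
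\begin{equation}\label{Kprime}
K'\leq\int(\mathcal R_1+\mathcal R_2)\dd x,
\end{equation}
where
\begin{align*}
\mathcal R_1&=p\,\big(2r\,u_t\cdot A\omega+4t\,H:A\big),\\
\mathcal R_2&=8tg(a)-4g'(a)\big(r\,u_t\cdot(F-A)\omega+2t\,H:(F-A)\big).
\end{align*}

By \eqref{a1} and \eqref{a2}, $|\mathcal R_1|\lesssim(t+r)|p|\Gamma$. Since $\|\Gamma\|_2\leq\N/t$, \eqref{pest} yields
\begin{equation}\label{R1}
\int|\mathcal R_1|\dd x\leq Ct^{-1}\|\partial u\|_\infty\N^2 .
\end{equation}
For $\mathcal R_2$ we use $(F-A)\omega=h+O(|B|)$, $u_t=-h+O(\Gamma)$ and $|t-r||h|\leq(t+r)\Gamma$. Together with \eqref{a2}, these give
\[
r\,u_t\cdot(F-A)\omega=-ta+O\big((t+r)|\partial u|\Gamma\big),\qquad H:(F-A)=a+O(|\partial u|\Gamma).
\]
Consequently, by \eqref{gprop},
\begin{equation}\label{R2}
\mathcal R_2=4t\big(2g(a)-ag'(a)\big)+O\big((t+r)g'(a)|\partial u|\Gamma\big)\leq C(t+r)|\partial u|\Gamma^2 .
\end{equation}
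From \eqref{Kprime}--\eqref{R2} we get $K'\leq Ct^{-1}\|\partial u\|_\infty K$, and \eqref{confest} follows. For a classical solution the localized identities can be integrated between any two times, so there are no exceptional $s$ or $t$.

\subsection{Proof of Proposition \ref{Plow}}\label{slow}
Here all times are large, and constants may depend on $u$. The norm $\|\partial u\|_2$ is bounded because $\mu_0\leq0$. By \eqref{pest},
\begin{equation}\label{gp}
\|\Gamma(t)\|_2+\|p(t)\|_2\lesssim t^{-1+\eta}.
\end{equation}
We have $\|\nabla(u-w)\|_2=\|\tr H\|_2$, and \eqref{constraint} gives $(u-w)_t=(1-\PP)(u_t-A^Tu_t)$. So \eqref{a2} and \eqref{a3} imply $\|\partial(u-w)\|_2\lesssim t^{-1+\eta}$. Since $\PP\nabla p=0$,
\begin{equation}\label{weq}
\Box w=\PP\dv\Sigma,\qquad\Sigma=S-p(A-I).
\end{equation}

\emph{Step 1: convergence at bounded frequencies.} Fix $N$ and $T$. Let $v$ solve $\Box v=0$ with the same data as $u$ at time $T$, so that $w^T=\PP v$. By Lemma \ref{Lconf}, $\N_0((u-v)(\tau))\lesssim\tau^\eta$ for $\tau\geq T$, uniformly in $T$. The energy identity for $P_N(w-w^T)$ reads
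\[
\tfrac12\|P_N(w^t-w^T)\|_E^2=-\int_T^t\!\!\int\Sigma:\nabla P_N^2\PP(u_t-v_t)\dd x\dd\tau .
\]
By \eqref{a3} and \eqref{gp}, $\|\Sigma\|_1\lesssim(\|\Gamma\|_2+\|p\|_2)\|\partial u\|_2\lesssim\tau^{-1+\eta}$. By Lemma \ref{Ldecay}, the other factor is at most $C_N\tau^{-1+2\eta}$ in $L^\infty$. Hence
\[
\|P_N(w^t-w^T)\|_E^2\leq C_NT^{-1+3\eta},\qquad t\geq T .
\]
Thus $P_Nw^t$ converges strongly for each $N$. The family $w^t$ is bounded, so it has a weak limit $\overline u$, and $P_Nw^t\to P_N\overline u$ strongly.

\emph{Step 2: the energy flux through frequency $N$.} Let $\psi=P_N^2\PP u_t$. From \eqref{weq},
\[
\frac12\frac{\rm d}{{\rm d}t}\|P_N\partial w\|_2^2=-\int\Sigma:\nabla\psi\dd x .
\]
Lemma \ref{Ldecay} gives $\|\nabla\psi\|_q\lesssim N\|u_t\|_q$ and $\|\nabla_{\!T}\psi\|_2\lesssim Nt^{-1+\eta}$. By \eqref{a4},
\[
\int|S||\nabla\psi|\dd x\lesssim N\gamma\|\partial u\|_{2n}^{2n}\lesssim N\|\Gamma\|_2^2\lesssim Nt^{-2+2\eta}.
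\]
By \eqref{a1}, $|(A-I):\nabla\psi|\lesssim|B||\nabla\psi|+|H||\nabla_{\!T}\psi|$. Therefore
\[
\int|p||(A-I):\nabla\psi|\dd x\lesssim\|p\|_2\big(N\|B\|_2\|u_t\|_\infty+\|H\|_\infty\|\nabla_{\!T}\psi\|_2\big)\lesssim Nt^{-2+2\eta}.
\]
We integrate from $t$ to $\infty$ and use Step 1 to identify the limit. This gives \eqref{flux}.

\begin{rem}
For classical solutions, Theorem \ref{thm1} persists under small isotropic perturbations that involve the second invariant. Let $I_1=|F|^2$ and $I_2=|A|^2$, and consider the stored energy $\Phi(I_1)+\beta(I_2-I_1)\Psi(I_1,I_2)$, with $\Phi''(3)>0$ and $\Psi$ smooth. When $\det F=1$ the added term is $\beta G_1$, where $G_1=-\Psi\det(F^TF-I)$. This function is $O(|H|^3)$ and vanishes when $H$ has rank one. Hence
\[
|DG_1|\lesssim|H|^2,\qquad|DG_1\omega|\lesssim|B||H|,\qquad|G_1|+|H:DG_1|\lesssim|B||H|^2 .
\]
Now $|\partial u|^2\lesssim\Gamma$ by \eqref{a4}. So for small $\beta$, $K$ is still comparable to $\N^2$, and \eqref{pest} and \eqref{confest} hold with $\|\partial u\|_\infty+|\beta|$ in place of $\|\partial u\|_\infty$. In Section \ref{slow}, the new term paired with a field $\psi$ is bounded by $C\|\Gamma\|_2(\||H||\nabla\psi|\|_2+\|\nabla_{\!T}\psi\|_2)$. We estimate it by \eqref{ang}, using $\|H\|_2\|\nabla\psi\|_\infty$ in Step 1 and $\|H\|_4\|\nabla\psi\|_4$ in Step 2. The theorem thus holds for $|\beta|\leq\beta_0(\Phi,\Psi,\varepsilon)$.
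\end{rem}

\section{Proof of Theorem \ref{thm2}: stability and rigidity}
\subsection{Energy estimates}
All solutions in this section are classical. Put $\sigma=1/100$ and $\Lambda(t)=\|\partial u(t)\|_{C^{1,\sigma}(\R^3)}$. The next lemma says that \eqref{eq} behaves like a cubic equation. For neo-Hookean materials this reflects the cancellation used in \cite{Ebin,Lei,Wang}.

\begin{Lemma}\label{Len}
There is $c_1=c_1(\Phi)\in(0,\delta_*]$ with the following properties.

{\rm(i)} If $\Lambda\leq c_1$ on $[s,t]$, then
\begin{equation}\label{high}
M(t)\leq CM(s)\exp\Big(C\int_s^t\Lambda^2\dd\tau\Big),\qquad C=C(\Phi).
\end{equation}

{\rm(ii)} Let $u$ and $u'$ be two solutions, with primes marking the quantities of the second. If $\Lambda,\Lambda'\leq c_1$ and $M,M'\leq M_0$ on $[s,t]$, then, with $C=C(\Phi,M_0)$,
\begin{equation}\label{diff}
\|\partial(u-u')(s)\|_2\leq C\|\partial(u-u')(t)\|_2\exp\Big(C\int_s^t(\Lambda+\Lambda')^2\dd\tau\Big).
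\end{equation}
\end{Lemma}
\begin{proof}
(i) We first bound the pressure. The chain rule and the Gagliardo--Nirenberg inequality, applied to $\nabla f$ and $H$, give the usual composition estimate
\[
\|f\circ y^{\pm1}\|_{H^6}\lesssim\|f\|_{H^6}+\|\nabla f\|_\infty M .
\]
Composition with $y^{\pm1}$ is also bounded on $C^{1,\sigma}$, and $\|\nabla R_iR_jf\|_\infty\lesssim\|f\|_{C^{1,\sigma}}$. The matrix $Z$ is a smooth function of $\partial u$ which vanishes to second order at zero. So $\|Z\|_{C^{1,\sigma}}\lesssim\Lambda^2$ and $\|Z\|_{H^6}\lesssim\Lambda M$. By \eqref{pformula},
\begin{equation}\label{phigh}
\|\nabla p\|_\infty\lesssim\Lambda^2,\qquad\|p\|_{H^6}\lesssim\Lambda M .
\end{equation}

For $1\leq|\alpha|\leq6$ write $u^\alpha=\nabla^\alpha u$ and $p^\alpha=\nabla^\alpha p$. Then
\[
\Box u^\alpha-\dv\big(D^2G(H)\nabla u^\alpha\big)+A\nabla p^\alpha=Q_\alpha-[\nabla^\alpha,A]\nabla p .
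\]
Here $Q_\alpha$ is a sum of terms $D^{l+1}G(H)\nabla^{b_1}H\cdots\nabla^{b_l}H$, with $l\geq2$, $b_i\geq1$ and $\sum b_i=|\alpha|+1$. Since $|D^3G(H)|\lesssim|H|$, the Gagliardo--Nirenberg inequality gives $\|Q_\alpha\|_2\lesssim\Lambda^2M$. We also have the commutator estimate
\[
\|[\nabla^\alpha,A]f\|_2\lesssim\Lambda\|f\|_{H^5}+M\|f\|_\infty .
\]
With \eqref{phigh} it gives $\|[\nabla^\alpha,A]\nabla p\|_2\lesssim\Lambda^2M$. Finally, $\dv A=0$ and $A:\nabla u_t=0$ imply
\[
\int u^\alpha_t\cdot A\nabla p^\alpha\dd x=\int p^\alpha\,[\nabla^\alpha,A]:\nabla u_t\dd x=O(\Lambda^2M^2).
\]
At top order these computations are justified by the usual mollification. Hence
\[
\mathcal E=\int e\dd x+\frac12\sum_{1\leq|\alpha|\leq6}\int\big(|\partial u^\alpha|^2+D^2G(H)[\nabla u^\alpha,\nabla u^\alpha]\big)\dd x
\]
satisfies $|{\rm d}\mathcal E/{\rm d}t|\lesssim\Lambda^2M^2$, where we also used $|\partial_tD^2G(H)|\lesssim\Lambda^2$. For small $c_1$, $\mathcal E$ is comparable to $M^2$. This proves \eqref{high}.

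(ii) Let $z=u-u'$ and $\lambda=\Lambda+\Lambda'$. The maps $y'+\theta z$, $0\leq\theta\leq1$, are uniformly bi-Lipschitz. Therefore
\[
\|f\circ y-f\circ y'\|_2\lesssim\|\nabla f\|_3\|z\|_6\lesssim\|\nabla f\|_3\|\nabla z\|_2 .
\]
We apply this to $f=Z'\circ y'^{-1}$ and to $f=p'\circ y'^{-1}$. By \eqref{pformula} and the boundedness of $R_iR_j$ on $L^3$, both satisfy $\|\nabla f\|_3\lesssim\lambda M_0$. Subtracting the two formulas \eqref{pformula} then gives
\[
\|p-p'\|_2\lesssim\|Z-Z'\|_2+\lambda M_0\|\nabla z\|_2\leq C\lambda\|\partial z\|_2 .
\]
Let $\mathcal B=\int_0^1D^2G(H'+\theta\nabla z)\dd\theta$. It is symmetric, and $|\mathcal B|+|\partial_t\mathcal B|\lesssim\lambda^2$. We have
\[
\Box z-\dv(\mathcal B\nabla z)=-A\nabla(p-p')-(A-A')\nabla p',\qquad A:\nabla z_t=-(A-A'):\nabla u'_t .
\]
Multiplying the first equation by $z_t$ and using the second, we obtain
\begin{align*}
\Big|\frac{\rm d}{{\rm d}t}\int\big(|\partial z|^2+\mathcal B[\nabla z,\nabla z]\big)\dd x\Big|
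&\lesssim(\lambda^2+\|\nabla p'\|_\infty)\|\partial z\|_2^2+\lambda\|p-p'\|_2\|\nabla z\|_2\\
&\leq C\lambda^2\|\partial z\|_2^2 .
\end{align*}
For small $c_1$ the integral on the left is comparable to $\|\partial z\|_2^2$. Gronwall's inequality, backward in time, gives \eqref{diff}.
\end{proof}

Combined with Proposition \ref{Pconf}, this gives a criterion that involves a single time.

\begin{proposition}\label{finite}
There is $c_0=c_0(\Phi)>0$ such that if
\begin{equation}\label{onetime}
\N(T)^{0.58}M(T)^{0.42}\leq c_0T^{0.079}
\end{equation}
for some $T\in[1,T^*)$, then the solution is global and scatters, $M$ and $\N$ are bounded, and $\Lambda(t)=O(t^{-0.579})$.
\end{proposition}
\begin{proof}
Let $\Delta_N$, $N=1,2,4,\dots$, be an inhomogeneous Littlewood--Paley decomposition. By \eqref{decay} with $\eta=0.001$ and by Bernstein's inequality,
\begin{align*}
\|\Delta_N\partial u\|_\infty&\lesssim N^{3/2}\big(t^{-1}(Nt)^{0.001}\N\big)^{0.58}\big(N^{-6}M\big)^{0.42}\\
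&\leq N^{-1.019}\,t^{-0.579}\N^{0.58}M^{0.42}.
\end{align*}
Since $1.019>1+\sigma$,
\begin{equation}\label{Lam}
\Lambda(t)\leq Ct^{-0.579}\N(t)^{0.58}M(t)^{0.42}.
\end{equation}
Suppose that
\begin{equation}\label{boot}
\Lambda(t)\leq c_1T^{0.079}t^{-0.579}
\end{equation}
on an interval $[T,T_1]$. Then $\Lambda\leq c_1$ there, and the integrals of $\Lambda^2$ and $\Lambda/t$ over $[T,T_1]$ are bounded by an absolute constant. By \eqref{high} and \eqref{confest}, $M\leq CM(T)$ and $\N\leq C\N(T)$ on $[T,T_1]$. If $c_0$ is small, \eqref{Lam} and \eqref{onetime} give \eqref{boot} with $c_1/2$ in place of $c_1$. They also give this at $t=T$ without any assumption. As $\Lambda$ is continuous, \eqref{boot} holds on $[T,T^*)$. Thus $M$ and $\N$ are bounded and $T^*=\infty$. Since $\|\partial u\|_\infty\to0$ and \eqref{cascade} fails, $u$ scatters by Theorem \ref{thm1}.
\end{proof}

\subsection{Conclusion of the proof}
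Let $\delta_0=\min(\delta_*,1/(100C_0))$.

(i) Assume \eqref{crit}. By Proposition \ref{Pconf}, $\N(T)=O(T^{0.01})$. Along a sequence $T\to\infty$ we also have $M(T)=O(T^{1/6})$. On this sequence the left side of \eqref{onetime} is $O(T^{0.0758})$, so \eqref{onetime} holds for some $T$. By Proposition \ref{finite}, the data lie in $\mathcal S$ and $\N$ is bounded.

Conversely, suppose that the data lie in $\mathcal S$. For each $N$, the constant $\|P_N\partial\overline u\|_{H^6}$ is the limit of $\|P_N\partial u(t)\|_{H^6}$. Hence $\partial\overline u\in H^6$. By interpolation, $\|\partial(u-\overline u)\|_{H^s}\to0$ for all $s<6$. The linear dispersive estimate and density give $\|\partial\overline u(t)\|_\infty\to0$. Thus $\|\partial u(t)\|_\infty\to0$, and \eqref{crit} holds.

(ii) Let $u$ have data in $\mathcal S$, and put $M_0=1+\sup_tM(t)$. Choose $T_0$ with $\|\partial u(t)\|_\infty\leq\delta_0/2$ for $t\geq T_0$. By Lemma \ref{Ladm}, all solutions with data in some neighborhood satisfy $\N(T_0)\leq L$, for a fixed $L$. Choose $T>T_0$ so large that
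\[
(C_0LT^{0.01})^{0.58}M_0^{0.42}\leq c_0T^{0.079}.
\]
By Proposition \ref{local} we may shrink the neighborhood so that these solutions exist up to time $T$, with $M(T)\leq M_0$ and $|\partial u|\leq\delta_0$ on $[T_0,T]$. Then \eqref{confest} gives $\N(T)\leq C_0LT^{0.01}$. So they all satisfy \eqref{onetime}, and their data lie in $\mathcal S$.

(iii) Let $u$ and $u'$ have data in $\mathcal S$, and let them scatter to $\overline u$ and $\overline u'$. By (i) and \eqref{Lam}, $\Lambda+\Lambda'=O(t^{-0.579})$, which is square integrable. Fix $s$ so large that Lemma \ref{Len}(ii) applies on $[s,\infty)$. Letting $t\to\infty$ in \eqref{diff}, we find
\[
\|\partial(u-u')(s)\|_2\leq C\|\overline u-\overline u'\|_E .
\]
If the scattering data agree, the two solutions therefore have the same Cauchy data at time $s$. They coincide by Proposition \ref{local}. This completes the proof of Theorem \ref{thm2}.

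\begin{rem}
Here are explicit large data in $\mathcal S$. Take any $\vartheta\in C_c^\infty(\R)$, and let $Q(\theta)$ be the rotation by the angle $\theta$ about a fixed axis. The motion $y=Q(T^{-2}\vartheta(r-t))x$ preserves volume, so its Cauchy data at a large time $t=T$ satisfy the constraints. They are supported in a shell $|r-T|\leq C$. There $u$ and its derivatives are $O(T^{-1})$, while $\Gamma=O(T^{-2})$. Thus $M(T)$ and $\N(T)$ stay bounded as $T\to\infty$, and the energy tends to a positive multiple of $\|\vartheta'\|_{L^2}^2$. For large $T$, \eqref{onetime} holds. The proof of Proposition \ref{finite} uses only times $t\geq T$, so after a translation in time these data belong to $\mathcal S$, together with a neighborhood.
\end{rem}

\begin{thebibliography}{99}\small
\bibitem{AK} R. Abeyaratne, J. K. Knowles, On the driving traction acting on a surface of strain discontinuity in a continuum, J. Mech. Phys. Solids 38 (1990) 345--360.
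\bibitem{Agemi} R. Agemi, Global existence of nonlinear elastic waves, Invent. Math. 142 (2000) 225--250.
\bibitem{Alinhac} S. Alinhac, Stability of large solutions to quasilinear wave equations, Indiana Univ. Math. J. 58 (2009) 2543--2574.
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, Functions of Bounded Variation and Free Discontinuity Problems, Oxford University Press, 2000.
\bibitem{Ebin} D. G. Ebin, Global solutions of the equations of elastodynamics of incompressible neo-Hookean materials, Proc. Natl. Acad. Sci. USA 90 (1993) 3802--3805.
\bibitem{ES} D. G. Ebin, R. A. Saxton, The initial-value problem for elastodynamics of incompressible bodies, Arch. Rational Mech. Anal. 94 (1986) 15--38.
\bibitem{GL} J. Glimm, P. D. Lax, Decay of solutions of systems of nonlinear hyperbolic conservation laws, Mem. Amer. Math. Soc. 101 (1970).
\bibitem{Hormander} L. H\"ormander, Lectures on Nonlinear Hyperbolic Differential Equations, Springer, 1997.
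\bibitem{John84} F. John, Formation of singularities in elastic waves, Lecture Notes in Phys. 195, Springer, 1984, 194--210.
\bibitem{John88} F. John, Almost global existence of elastic waves of finite amplitude arising from small initial disturbances, Comm. Pure Appl. Math. 41 (1988) 615--666.
\bibitem{KM} C. E. Kenig, F. Merle, Nondispersive radial solutions to energy supercritical non-linear wave equations, with applications, Amer. J. Math. 133 (2011) 1029--1065.
\bibitem{KV} R. Killip, M. Visan, The defocusing energy-supercritical nonlinear wave equation in three space dimensions, Trans. Amer. Math. Soc. 363 (2011) 3893--3934.
\bibitem{Lei} Z. Lei, Global well-posedness of incompressible elastodynamics in two dimensions, Comm. Pure Appl. Math. 69 (2016) 2072--2106.
\bibitem{LSZ} Z. Lei, T. C. Sideris, Y. Zhou, Almost global existence for 2-D incompressible isotropic elastodynamics, Trans. Amer. Math. Soc. 367 (2015) 8175--8197.
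\bibitem{LW} Z. Lei, F. Wang, Uniform bound of the highest energy for the three dimensional incompressible elastodynamics, Arch. Ration. Mech. Anal. 216 (2015) 593--622.
\bibitem{Morawetz} C. S. Morawetz, The limiting amplitude principle, Comm. Pure Appl. Math. 15 (1962) 349--361.
\bibitem{Schochet} S. Schochet, The incompressible limit in nonlinear elasticity, Comm. Math. Phys. 102 (1985) 207--215.
\bibitem{Sideris} T. C. Sideris, Nonresonance and global existence of prestressed nonlinear elastic waves, Ann. of Math. 151 (2000) 849--874.
\bibitem{ST05} T. C. Sideris, B. Thomases, Global existence for three-dimensional incompressible isotropic elastodynamics via the incompressible limit, Comm. Pure Appl. Math. 58 (2005) 750--788.
\bibitem{ST07} T. C. Sideris, B. Thomases, Global existence for three-dimensional incompressible isotropic elastodynamics, Comm. Pure Appl. Math. 60 (2007) 1707--1730.
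\bibitem{Strauss} W. A. Strauss, Decay and asymptotics for $\Box u=F(u)$, J. Funct. Anal. 2 (1968) 409--457.
\bibitem{TZ} A. S. Tahvildar-Zadeh, Relativistic and nonrelativistic elastodynamics with small shear strains, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 69 (1998) 275--307.
\bibitem{Wang} X. Wang, Global existence for the 2D incompressible isotropic elastodynamics for small initial data, Ann. Henri Poincar\'e 18 (2017) 1213--1267.
\bibitem{Zha} D. Zha, Scattering and rigidity for nonlinear elastic waves, arXiv:2212.05405.
\end{thebibliography}

\end{document}
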